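\documentclass{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Smooth approximation by nested truncations]{Smooth approximation
of Lipschitz functions on Riemannian manifolds by nested truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Azagra,
Ferrera, L\'opez-Mesas and Rangel: on a separable Riemannian manifold
of finite or infinite dimension, Lipschitz functions admit $C^0$-fine
approximation by $C^\infty$ functions with an arbitrarily small
increase of the Lipschitz constant. The proof needs no infimal
convolutions, no partitions of unity and no earlier approximation
theorem. The only function that is mollified is an explicit piecewise
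linear function of two real variables.
\end{abstract}

\maketitle

\section{Introduction and main results}

On $\R^n$, convolution with a mollifier makes a Lipschitz function
smooth and does not increase its Lipschitz constant. Greene and Wu
\cite{GW} adapted this procedure to finite-dimensional Riemannian
manifolds, with an arbitrarily small loss in the constant. In
infinite dimensions there is no Lebesgue measure to integrate
against, but Azagra, Ferrera, L\'opez-Mesas and Rangel \cite{AFLR}
showed that the result remains true on all separable Riemannian
manifolds.

Their proof rests on two substantial theorems about Hilbert space.
In each exponential chart the function is made $C^1$ by the sup-inf
convolutions of Lasry and Lions \cite{LL}, and then $C^\infty$ by the
$C^1$-fine approximation theorem of Moulis \cite{Moulis}. The local
approximations are joined by a partition of unity, whose Lipschitz
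constants must be offset by summably small errors.

Later work on manifolds keeps this pattern of approximating in the
model space and then gluing. In this way Jim\'enez-Sevilla and
S\'anchez-Gonz\'alez \cite{JS} treat Finsler manifolds and obtain
$C^1$ approximations on nonseparable Riemannian manifolds. For the
model space there are now other tools. The sup-partitions of unity of
Fry \cite{Fry}, developed by H\'ajek and Johanis \cite{HJ}, apply to
many Banach spaces, but they multiply the Lipschitz constant by a
fixed factor. Real analytic approximations without such a factor were
constructed by Azagra, Fry and Keener \cite{AFK} on separable Hilbert
space, again using \cite{LL}, and recently by Wang \cite{Wang} on
certain spaces with unconditional finite-dimensional decompositions.
Both constructions are long.

The purpose of this note is to prove the theorem of \cite{AFLR}
directly, with neither an approximation theorem in the model space
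nor a partition of unity.

\begin{thm}[Azagra, Ferrera, L\'opez-Mesas, Rangel]\label{main}
Suppose that $f$ is a real-valued Lipschitz function on a separable
Riemannian manifold $M$, of finite or infinite dimension. Given a
continuous $\varepsilon:M\to(0,+\infty)$ and a number $r>0$, one can
find $g\in C^\infty(M)$ with
$$
|f-g|\leq\varepsilon \ \text{ on } M
\qquad\text{and}\qquad \Lip(g)\leq\Lip(f)+r.
$$
\end{thm}

As usual, $\Lip$ denotes the least Lipschitz constant with respect to
the Riemannian distance $d$. This distance is the infimum of the
lengths of piecewise $C^1$ paths, and it induces the topology of $M$.
We write $B(p,a)$ for its open balls. Completeness is not assumed.
Since components can be handled separately, we take $M$ connected.

It is shown in \cite{AFLR} that Theorem \ref{main} implies the
uniform bumpability of $M$ and, for complete $M$, the
Deville--Godefroy--Zizler variational principle. That paper also
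raises the question of an analogue for separable Banach spaces with
smooth bump functions. Our argument gives one when the space has a
smooth equivalent norm.

\begin{cor}\label{banach}
Let $1\leq k\leq\infty$, and let $(X,\|\cdot\|)$ be a separable
Banach space with some equivalent norm of class $C^k$ off the origin.
Then Theorem \ref{main} holds for $M=(X,\|\cdot\|)$, with $g$ of
class $C^k$.
\end{cor}

\begin{proof}
H\'ajek and Talponen \cite{HT} proved that on such a space every
equivalent norm can be approximated, uniformly on bounded sets, by
$C^k$ norms. So for each $\lambda\in(0,1)$ there is a $C^k$ norm
$|\cdot|$ with $\lambda\|\cdot\|\leq|\cdot|\leq\|\cdot\|$. The proof
in the next section now applies word for word, with $C^k$ for
$C^\infty$ and with the identity $X\to(X,|\cdot|)$ as the map $\phi$
of Lemma \ref{chart}.
\end{proof}

\section{Proof of the main Theorem}

A $1$-Lipschitz function $f$ lies between the two cones
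$f(p)\pm d(\cdot,p)$. Narrow the gap between the cones slightly, so
that it closes on a small ball around $p$, and let $T_p$ be the
operation of truncating a function between the narrowed cones. This
operation preserves $1$-Lipschitz functions, and it makes every
function constant near $p$. Moreover the errors of successive
truncations combine by maximum, not by addition. We will use a smooth
version of $T_p$ and put
$$
g=\lim_{n\to\infty}T_{p_1}T_{p_2}\cdots T_{p_n}f .
$$
Each new operator is inserted on the \emph{inside}. Near $p_k$ the
operator $T_{p_k}$ erases everything to its right, so the composition
is locally finite.

Several ingredients are borrowed. The cones are those of McShane's
extension theorem \cite{McShane}. Mollified functions of finitely
many distances, Lipschitz for the maximum norm, appear in the
construction of sup-partitions of unity \cite{Fry,AFK}. Azagra
\cite{Azagra} glues convex functions by smooth maxima, which preserve
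Lipschitz constants, and Lemma \ref{trunc} is a two-sided relative of
that device. Letting earlier indices override later ones is also what
makes the classical partition of unity
$\varphi_k\prod_{j<k}(1-\varphi_j)$, used in \cite{Moulis,AFLR},
locally finite. What we have not seen elsewhere is the nested
composition of two-sided truncations, which smooths and glues at the
same time.

We first construct the smooth truncation of a number $t$ to an
interval $[-s,s]$.

\begin{lem}\label{trunc}
For every $\delta>0$ there is a $C^\infty$ function
$\Phi:\R^2\to\R$, $1$-Lipschitz for the maximum norm of $\R^2$, such
that
\begin{enumerate}
\item[(a)] $\Phi(s,t)=0$ if $s\leq\delta/4$;
\item[(b)] $\Phi(s,t)=t$ if $s\geq|t|+\delta$;
\item[(c)] $|\Phi(s,t)-u|\leq\max\{|t-u|,\delta\}$ if $|u|\leq s$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\sigma(s)=\max\{s-\delta/2,0\}$ and
$P(s,t)=\max\{-\sigma(s),\min\{t,\sigma(s)\}\}$. Take an even
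$C^\infty$ probability density $\kappa$ supported in
$[-\delta/4,\delta/4]$, and let
$$
\Phi(s,t)=\iint P(s-a,t-b)\,\kappa(a)\kappa(b)\,da\,db .
$$
The function $P$ is $1$-Lipschitz for the maximum norm, and it is odd
and nondecreasing in $t$. The $C^\infty$ function $\Phi$ inherits
these three properties. For $|a|,|b|\leq\delta/4$, the value
$P(s-a,t-b)$ is $0$ in case (a) and $t-b$ in case (b), which proves
both statements.

In (c) we may assume $t\geq0$, by oddness. Then
$$
\min\{t,s-\delta\}\leq\Phi(s,t)\leq t .
$$
Indeed, $0\leq\Phi(s,t)\leq t$ because $\Phi(s,0)=0$; and if
$t'=\min\{t,s-\delta\}$ is positive, then
$\Phi(s,t)\geq\Phi(s,t')=t'$ by (b). Subtracting $u$ and using
$u\leq s$, we get $\min\{t-u,-\delta\}\leq\Phi(s,t)-u\leq t-u$, which
gives (c).
\end{proof}

We also need the familiar fact that $M$ has almost isometric charts.

\begin{lem}\label{chart}
Let $p\in M$ and $0<\lambda<1$. On every sufficiently small ball
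$B(p,a)$ there is a $C^\infty$ map $\phi$, with values in a Hilbert
space, such that
$$
\lambda\,d(x,y)\leq\|\phi(x)-\phi(y)\|\leq d(x,y)
\qquad\text{for all } x,y\in B(p,a).
$$
\end{lem}

\begin{proof}
Take a chart $\phi:U\to T_pM$ around $p$ whose differential at $p$ is
$\sqrt\lambda$ times the identity. By continuity of the metric we can
shrink $U$ so that $\phi(U)$ is convex and $\phi$ multiplies the
lengths of tangent vectors, hence of paths, by factors between
$\lambda$ and $1$. Pulling back the segment from $\phi(x)$ to
$\phi(y)$ gives the first inequality. If $B(p,3a)\subset U$ and
$x,y\in B(p,a)$, then $d(x,y)<2a$ and all paths from $x$ to $y$ of
length less than $2a$ stay in $U$. This gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After dividing $f$ and $\varepsilon$ by $\Lip(f)+r$, we have
$\Lip(f)<1$ and we need $\Lip(g)\leq1$. Fix $\eta>0$ such that
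$\lambda:=\Lip(f)+8\eta<1$.

Call a radius $a\in(0,1]$ \emph{admissible} at $p$ if
$\varepsilon\geq a$ on $B(p,a)$ and this ball carries a map $\phi$ as
in Lemma \ref{chart}. All small radii are admissible. Let $R(p)>0$ be
half the supremum of the admissible radii; it is itself admissible.
If $a$ is admissible at $p$ and $d(p,q)<a$, then $a-d(p,q)$ is
admissible at $q$. Hence $R$ is $\frac12$-Lipschitz. The set
$$
\mathcal F=\{h:M\to\R \ : \ \Lip(h)\leq1,\ \
|h-f|\leq2\eta R \text{ on } M\}
$$
contains $f$ and is closed under pointwise limits. Since
$2\eta R\leq R\leq\varepsilon$, it suffices to find a $C^\infty$
function in $\mathcal F$.

\medskip

Fix $p\in M$, and write $B=B(p,R(p))$ and $\delta=\eta R(p)$. Take
$\Phi$ from Lemma \ref{trunc} for this $\delta$, take $\phi$ on $B$
as in Lemma \ref{chart}, and put $\rho(x)=\|\phi(x)-\phi(p)\|$. The
function $\rho$ is $1$-Lipschitz on $B$ and $C^\infty$ on
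$B\setminus\{p\}$. For $x\in B$, the choice of $\lambda$ and the
bound $|R(x)-R(p)|\leq R(p)/2$ give
\begin{gather}
|f(x)-f(p)|+8\eta\,d(x,p)\leq\rho(x)\leq d(x,p),\label{cone}\\
\delta\leq2\eta R(x)\leq3\delta.\label{width}
\end{gather}
For $h\in\mathcal F$ define
$$
T_ph(x)=
\begin{cases}
f(p)+\Phi\bigl(\rho(x),\,h(x)-f(p)\bigr) & \text{if } x\in B,\\
h(x) & \text{if } x\notin B.
\end{cases}
$$
The value $T_ph(x)$ depends on $h$ only through $h(x)$. By (a) and
\eqref{cone},
\begin{equation}\label{flat}
T_ph=f(p)\quad\text{on } V_p:=B(p,\delta/4),
\quad\text{for every } h\in\mathcal F .
\end{equation}

\begin{claim}
If $h\in\mathcal F$, then $T_ph\in\mathcal F$, and $T_ph$ is
$C^\infty$ on every open set on which $h$ is $C^\infty$.
\end{claim}

To see this, let $W=\{x\in M: d(x,p)>R(p)/2\}$, so that the open sets
$B$ and $W$ cover $M$. For $x\in B\cap W$, \eqref{cone} and
\eqref{width} yield
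$$
\rho(x)\geq|f(x)-f(p)|+4\delta\geq|h(x)-f(p)|+\delta .
$$
By (b), therefore, $T_ph=h$ on all of $W$. On $B\setminus\{p\}$ the
function $T_ph$ is a $C^\infty$ function of $x$ and $h(x)$, and near
$p$ it is constant. This proves the assertion about smoothness.

Next, $T_ph$ is $1$-Lipschitz on $W$, where it equals $h$. It is also
$1$-Lipschitz on $B$, because $\rho$ and $h$ are, and $\Phi$ is
$1$-Lipschitz for the maximum norm. Any path splits into finitely
many arcs, each contained in $B$ or in $W$, so the values of $T_ph$
at its endpoints differ by at most its length. Thus
$\Lip(T_ph)\leq1$.

Finally, for $x\in B$, \eqref{cone} allows us to apply (c) with
$s=\rho(x)$, $t=h(x)-f(p)$ and $u=f(x)-f(p)$. With \eqref{width} we
obtain
$$
|T_ph(x)-f(x)|\leq\max\{|h(x)-f(x)|,\delta\}\leq2\eta R(x).
$$
As $T_ph=h$ off $B$, the Claim is proved.

\medskip

Being a separable metric space, $M$ is covered by a sequence of the
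balls $V_p$, say $V_{p_1},V_{p_2},\dots$. Put
$$
g_n=T_{p_1}T_{p_2}\cdots T_{p_n}f ,
$$
which belongs to $\mathcal F$ by the Claim. Let $n\geq k$. By
\eqref{flat}, the function $T_{p_k}\cdots T_{p_n}f\in\mathcal F$
equals the constant $f(p_k)$ on $V_{p_k}$. Now apply
$T_{p_{k-1}},\dots,T_{p_1}$ in turn. These operators act pointwise
and preserve smoothness on $V_{p_k}$, so the restriction of $g_n$ to
$V_{p_k}$ is $C^\infty$ and is the same for all $n\geq k$. Hence
$g=\lim_n g_n$ exists at every point, belongs to $\mathcal F$, and is
$C^\infty$ on each $V_{p_k}$, that is, on all of $M$.
\end{proof}

\end{document}
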